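\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ree}{{}^2\!F_4}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}

\title{High second eigenvalue multiplicity from a small spectral gap}
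\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haiman, Schildkraut, Zhang, and Zhao constructed connected $n$-vertex graphs of maximum degree $4$ whose second adjacency eigenvalue has multiplicity at least $\sqrt{n/\log_2 n}$. Their proof analyzes the characteristic polynomial by means of representation theory and Chebyshev polynomials.

We give a short elementary proof of their theorem. A small spectral gap forces a second eigenvector to distinguish two parts of the graph, and symmetry then places a large regular simplex in the eigenspace. We also recover their bound of $n^{2/5}-1$ for Cayley graphs.

Applied to the large Ree groups, the method gives connected graphs of maximum degree $5$ with second eigenvalue multiplicity $\Omega(n^{5/8})$, beyond the square root barrier.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Second eigenvalue multiplicity}

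In their solution of the problem of equiangular lines with a fixed angle, Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ} proved that the second eigenvalue of a connected $n$-vertex graph of bounded degree has multiplicity $O(n/\log\log n)$.

The eigenvalues $\lambda_1 \ge \lambda_2 \ge \cdots$ of a graph are those of its adjacency matrix $A$. The \emph{second eigenvalue multiplicity} is the dimension of the $\lambda_2$-eigenspace, and the \emph{spectral gap} is $\kappa = \lambda_1 - \lambda_2$.

\begin{question}[\cite{JTYZZ}] \label{q:main}
How large can the second eigenvalue multiplicity of a connected bounded degree graph on $n$ vertices be? How large can it be for a Cayley graph?
\end{question}

Cayley graphs on $\PSL(2,q)$ give a lower bound of order $n^{1/3}$. Haiman, Schildkraut, Zhang, and Zhao \cite{HSZZ} improved on this with the next two theorems. To our knowledge their bounds have not been improved since (see also the survey \cite{Zhao}).

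\begin{theorem}[\cite{HSZZ}] \label{thm:bounded}
For infinitely many $n$, some connected graph on $n$ vertices with maximum degree $4$ has second eigenvalue multiplicity at least $\sqrt{n/\log_2 n}$.
\end{theorem}

\begin{theorem}[\cite{HSZZ}] \label{thm:cayley}
For infinitely many $n$, some connected $18$-regular Cayley graph on $n$ vertices has second eigenvalue multiplicity at least $n^{2/5}-1$.
\end{theorem}

Our main purpose is to give a simpler proof of Theorem~\ref{thm:bounded}. The original proof subdivides some edges of a Cayley graph on the affine group. It expresses the resulting characteristic polynomial through Chebyshev polynomials, factors it over the irreducible representations of the group, and compares the roots of the factors.

Our proof needs only the Perron--Frobenius theorem, the Rayleigh principle, and the Cauchy--Schwarz inequality. The graph has $p$ connected \emph{cores}, joined in pairs by long paths, and the argument has three steps.
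\begin{enumerate}
\item The top eigenvector decays exponentially along the paths, so the spectral gap is tiny.
\item A second eigenvector is therefore nearly constant on each core. Its maximum and minimum lie in cores, so it has different sums on two cores.
\item By symmetry, the indicator vectors of the cores project to $p$ equidistant points in the second eigenspace. These points are distinct by (2), so the dimension is at least $p-1$.
\end{enumerate}
A similar argument proves Theorem~\ref{thm:cayley}, where, like \cite{HSZZ}, we use the existence of Ramanujan Cayley graphs. The proofs also allow the degrees $4$ and $18$ to be lowered to $3$ and $13$. We do not revisit the results of \cite{HSZZ} on approximate multiplicity.

\begin{remark}
(a) Our graphs for Theorems~\ref{thm:bounded} and~\ref{thm:cayley} are variants of those in \cite{HSZZ}. The choice of groups, the role of $2$-transitivity, and the paths of logarithmic length all come from that paper. The simplification is in the analysis.

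(b) Symmetry and thin necks were combined much earlier for the Laplacian on surfaces. Burger and Colbois \cite{BC85} did this with the affine group (see \cite{AB24} for a recent adaptation), and Colbois and Colin de Verdi\`ere \cite{CC88} used surfaces modeled on complete graphs.

(c) Identity \eqref{eq:energy} below is the standard ground state representation. Step (3) is a geometric form of the classical fact that a $2$-transitive group acts irreducibly on the functions of sum zero.
\end{remark}

\subsection{The square root barrier}

The authors of \cite{HSZZ} asked for constructions with multiplicity above $\sqrt n$. They noted an obstacle to using symmetry: a group of order $n$ has no irreducible representation of larger dimension. However, a connected bounded degree graph can have far more automorphisms than vertices. Since our argument computes no eigenvalues, it still applies when the paths branch and merge along binary trees, and this allows large vertex stabilizers.

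\begin{theorem} \label{thm:beyond}
For infinitely many $n$, some connected graph on $n$ vertices with maximum degree $5$ has second eigenvalue multiplicity at least $n^{5/8}/7$.
\end{theorem}

This result appears to be new. Its proof uses published facts about the Ree groups $\Ree(q)$, which play no part in the other two theorems.

\subsection*{Organization}
Section~\ref{sec:bounded} contains the entire proof of Theorem~\ref{thm:bounded}. Theorem~\ref{thm:cayley} is proved in Section~\ref{sec:cayley}, and Theorem~\ref{thm:beyond} in Section~\ref{sec:coset}.

\section{Bounded degree graph construction} \label{sec:bounded}

Here we prove Theorem~\ref{thm:bounded}. Starting from the complete graph $K_p$, we replace each vertex by a cubic graph on $p-1$ vertices and each edge by a long path, in a way that respects the affine maps of $\FF_p$.

\begin{construction} \label{con:affine}
Let $p \ge 5$ be a prime, $s$ a generator of $\FF_p^\times$, and $\ell$ a positive integer. The graph $G(p,\ell)$ has a vertex $(x,y,j)$ for all distinct $x,y \in \FF_p$ and every \emph{level} $j \in \{0,\dots,\ell\}$. Its edges are
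\begin{align*}
(x,y,0) &\sim (x,z,0) && \text{if } (z-x)/(y-x) \in \{s,s^{-1},-1\},\\
(x,y,j) &\sim (x,y,j+1) && \text{for } 0 \le j < \ell,\\
(x,y,\ell) &\sim (y,x,\ell).
\end{align*}
The \emph{cores} are the $p$ sets $C_x = \{(x,y,0) : y \ne x\}$.
\end{construction}

Each core induces a cycle of length $p-1$ together with its long diagonals. Thus $G(p,\ell)$ is connected, the vertices in cores have degree $4$, and all others have degree $2$. The maps
\[
(x,y,j) \mapsto (ax+b,\,ay+b,\,j), \qquad a \in \FF_p^\times,\ b \in \FF_p,
\]
form a group of automorphisms. Any ordered pair of distinct elements of $\FF_p$ can be sent to any other by an affine map, so this group is transitive on each level and $2$-transitive on the cores.

\medskip

Recall that in a connected graph, $\lambda_1$ is simple and has a positive eigenvector $\phi$, the \emph{Perron vector}, which is therefore invariant under automorphisms. For a real function $f$ on the vertices, put
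\begin{equation} \label{eq:energy}
\cE(f) := \lambda_1 \norm{f}^2 - \ang{f,Af}
= \sum_{uv \in E} \phi(u)\phi(v) \left( \frac{f(u)}{\phi(u)} - \frac{f(v)}{\phi(v)} \right)^2 .
\end{equation}
To check the equality, expand the squares and use $\sum_{v \sim u} \phi(v) = \lambda_1 \phi(u)$. Note that an edge with $\phi(u) = \phi(v)$ contributes exactly $(f(u)-f(v))^2$. By the Rayleigh principle,
\begin{equation} \label{eq:rayleigh}
\kappa \norm{f}^2 \le \cE(f) \qquad \text{for all } f \perp \phi,
\end{equation}
with equality when $f$ is a $\lambda_2$-eigenvector.

The next three lemmas are the three steps from the introduction.

\begin{lemma} \label{lem:gap}
The graph $G(p,\ell)$ has $\lambda_1 \ge 3$ and $\kappa \le 2 \cdot 4^{-\ell}$.
\end{lemma}

\begin{proof}
The graph has a $3$-regular subgraph, so $\lambda_1 \ge 3$. By symmetry, $\phi$ takes a single value $\phi_j$ on level $j$. Setting $\phi_{\ell+1} = \phi_\ell$, we have
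\[
\phi_{j-1} = \lambda_1 \phi_j - \phi_{j+1} \ge 3\phi_j - \phi_{j+1} \qquad \text{for } 1 \le j \le \ell .
\]
So $\phi_j \ge \phi_{j+1}$ implies $\phi_{j-1} \ge 2\phi_j$, and downward induction from $j = \ell$ gives $\phi_0 \ge 2^\ell \phi_\ell$.

Let $f(x,y,j)$ be $\phi_j$ if $x = 0$, be $-\phi_j$ if $x = 1$, and be $0$ otherwise. Then $f \perp \phi$. Since $f/\phi$ depends only on $x$, only the matching on level $\ell$ contributes to \eqref{eq:energy}. Each of its edges $uv$ contributes $(f(u)-f(v))^2 \le 2f(u)^2 + 2f(v)^2$. As $f$ is nonzero at $2(p-1)$ vertices of each level,
\[
\kappa \le \frac{\cE(f)}{\norm{f}^2} \le \frac{4(p-1)\phi_\ell^2}{2(p-1)\phi_0^2} \le 2 \cdot 4^{-\ell}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:separate}
In a connected graph on $n \ge 2$ vertices, let $C_1,\dots,C_k$ be sets of $r$ vertices, each inducing a connected subgraph on which $\phi$ is constant. Suppose that every vertex outside these sets has degree less than $\lambda_2$, and that $4nr\kappa \le 1$. Then every $\lambda_2$-eigenvector has different sums on some two of the sets.
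\end{lemma}

\begin{proof}
Let $f$ be a unit $\lambda_2$-eigenvector, so that $\cE(f) = \kappa$. Any two vertices $u,v$ of the same set are joined within it by a path of fewer than $r$ edges. By \eqref{eq:energy}, the squared increments of $f$ along this path sum to at most $\kappa$. So by Cauchy--Schwarz,
\begin{equation} \label{eq:flat}
\abs{f(u)-f(v)} \le \sqrt{r\kappa} \le \frac{1}{2\sqrt n}.
\end{equation}

Since $f \perp \phi$, it takes both signs, and hence $\max f - \min f > \max \abs{f} \ge 1/\sqrt n$. At a vertex $v$ where $f$ is largest, $\lambda_2 f(v) = \sum_{u \sim v} f(u) \le \deg(v) f(v)$. Thus $\deg (v) \ge \lambda_2$, and $v$ lies in some $C_i$. The same argument for $-f$ shows that the minimum is attained in some $C_j$. By \eqref{eq:flat},
\[
\frac1r \sum_{u \in C_i} f(u) \ge \max f - \frac{1}{2\sqrt n} > \min f + \frac{1}{2\sqrt n} \ge \frac1r \sum_{u \in C_j} f(u). \qedhere
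\]
\end{proof}

\begin{lemma} \label{lem:simplex}
Suppose that a group of automorphisms of a graph permutes vertex sets $C_1,\dots,C_k$ $2$-transitively. If some $\lambda$-eigenvector $f$ has different sums on two of them, then $\lambda$ has multiplicity at least $k-1$.
\end{lemma}

\begin{proof}
Let $z_i$ be the orthogonal projection of the indicator vector of $C_i$ onto the $\lambda$-eigenspace. Automorphisms act as isometries preserving this space, so they commute with the projection. By $2$-transitivity, the distances $\norm{z_i - z_j}$ for $i \ne j$ have a common value $\delta$. Since $\ang{f,z_i}$ is the sum of $f$ on $C_i$, we have $\delta > 0$. So the $z_i$ form a regular simplex: the $k-1$ vectors $z_i - z_k$ with $i<k$ have the positive definite Gram matrix $\frac12\delta^2(I+J)$, where $J$ is the all-ones matrix. They are therefore linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
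Let $p$ be a large prime and $\ell = \lceil \frac74 \log_2 p \rceil$. The graph $G(p,\ell)$ has $n = p(p-1)(\ell+1)$ vertices and cores of size $r = p-1$. Lemma~\ref{lem:gap} gives $\kappa \le 2p^{-7/2}$, so
\[
4nr\kappa \le \frac{8(\ell+1)}{\sqrt p} \le 1 \qquad \text{and} \qquad \lambda_2 \ge 3 - \kappa > 2 .
\]
Hence Lemma~\ref{lem:separate} applies to the cores, and by Lemma~\ref{lem:simplex} the multiplicity of $\lambda_2$ is at least $p-1$. Finally, $n/\log_2 n = (\frac78 + o(1))p^2 \le (p-1)^2$ for large $p$.
\end{proof}

\begin{remark}
Removing $-1$ from $\{s,s^{-1},-1\}$ turns the cores into cycles and lowers the maximum degree to $3$. The vector $w$ equal to $2^{-j}$ on level $j$ satisfies $Aw \ge \frac52 w$ entrywise, so $\lambda_1 \ge \frac52$. The eigenvalue equation now gives $2\phi_{j-1} - \phi_j \ge 2(2\phi_j - \phi_{j+1})$ for $1 \le j \le \ell$. Hence $2\phi_0 \ge 2^\ell \phi_\ell$ and $\kappa \le 8 \cdot 4^{-\ell}$. We still have $4nr\kappa \le 1$ and $\lambda_2 > 2$ for large $p$, so Theorem~\ref{thm:bounded} also holds with maximum degree $3$.
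\end{remark}

\section{Cayley graph construction} \label{sec:cayley}

Here we prove Theorem~\ref{thm:cayley}. Following \cite{HSZZ}, we work in $\SL(2,q) \ltimes \FF_q^2$ and place a lifted Ramanujan graph on each coset of $\SL(2,q)$. These cosets serve as cores. They expand well enough that we can join them by a perfect matching, with no paths.

For $S = S^{-1} \subset \Gamma \setminus \{1\}$, let $\Cay(\Gamma,S)$ be the graph on the group $\Gamma$ in which $g \sim gs$ for $s \in S$. The following is a variant of \cite[Theorem 2.1]{HSZZ}.

\begin{theorem} \label{thm:cayley-general}
Let a finite group $\Gamma$ act $2$-transitively on the $k$ left cosets of a subgroup $\Pi$, and let $t \in \Gamma \setminus \Pi$ be an involution. If $\Cay(\Pi,S)$ has spectral gap greater than $2$, then $\Cay(\Gamma, S \cup \{t\})$ is connected and has second eigenvalue multiplicity at least $k-1$.
\end{theorem}

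\begin{proof}
The graph consists of a copy of the connected graph $\Cay(\Pi,S)$ on each coset, together with a perfect matching. The group $\Gamma$ acts on it by left multiplication. Some two cosets are joined by an edge, hence every two are, and the graph is connected. We may take $\phi = 1$.

If $f$ is the difference of the indicator vectors of two cosets, then $f \perp \phi$ and only the matching contributes to \eqref{eq:energy}. So $\cE(f) \le 2\norm{f}^2$, and $\kappa \le 2$.

Now let $f$ be a $\lambda_2$-eigenvector. If its sums on the cosets were all equal, they would all vanish, since $f \perp \phi$. Applying \eqref{eq:rayleigh} in each copy of $\Cay(\Pi,S)$ would then give $\kappa\norm{f}^2 = \cE(f) > 2\norm{f}^2$, a contradiction. So Lemma~\ref{lem:simplex} applies.
\end{proof}

We use the following case of the theorem of Lubotzky, Phillips, and Sarnak.

\begin{theorem}[\cite{LPS}] \label{thm:LPS}
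For every prime $q \equiv 1 \pmod{20}$, there is a $6$-regular Cayley graph on $\PSL(2,q)$ with $\lambda_2 \le 2\sqrt5$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
We obtain any fixed degree $d \ge 13$. Take a large prime $q \equiv 1 \pmod{20}$, and let $S_0 \subset \Pi = \SL(2,q)$ consist of the $12$ preimages of the generators in Theorem~\ref{thm:LPS}. The adjacency matrix of $\Cay(\Pi,S_0)$ annihilates the functions with $f(-g) = -f(g)$. On those with $f(-g) = f(g)$, it acts as twice the adjacency matrix of the graph on $\PSL(2,q)$. Its spectral gap is thus at least $12 - 4\sqrt5 > 2$.

Enlarge $S_0$ to a symmetric set $S \subset \Pi \setminus \{I\}$ of size $d-1$ by adding inverse pairs, and also $-I$ if $d$ is even. This only adds terms to \eqref{eq:energy}, so the spectral gap does not decrease.

Let $\Gamma$ be the group of maps $v \mapsto gv + b$ of $\FF_q^2$, with $g \in \Pi$ and $b \in \FF_q^2$. It is $2$-transitive on $\FF_q^2$, because the stabilizer $\Pi$ of the origin is transitive on nonzero vectors. Let $t$ be the involution $v \mapsto (1,0) - v$. Theorem~\ref{thm:cayley-general} gives a connected $d$-regular Cayley graph on $n = q^3(q^2-1)$ vertices with second eigenvalue multiplicity at least $q^2 - 1 \ge n^{2/5} - 1$.
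\end{proof}

\section{Coset graph construction} \label{sec:coset}

Here we prove Theorem~\ref{thm:beyond}. In Construction~\ref{con:affine}, every level is a copy of the affine group. We now take the levels to be coset spaces of large $2$-subgroups of a group $\Gamma$. For $\Gamma = \Ree(q)$, which has order about $q^{26}$, the graph will have $O(q^{16})$ vertices and second eigenvalue multiplicity $\Omega(q^{10})$.

\begin{construction} \label{con:coset}
Let $\Gamma$ be a finite group generated by a proper subgroup $\Pi$ and an involution $t$. Let $U$ be a $2$-subgroup of $\Pi$. Let $Q$ and $R$ be subgroups of $U$ such that $Q$ is normal in $\Pi$ and $tRt = R$. Let $S = S^{-1}$ be a set of four non-identity elements generating $\Pi/Q$, and let $\ell > 2\log_2 \abs{U}$ be an integer.

Every proper subgroup of a finite $2$-group has index $2$ in a larger subgroup. So we can choose subgroups $H_0,\dots,H_\ell$ that ascend from $H_0 = Q$ to $U$ in steps of index $2$, stay at $U$ for at least one step, and then descend to $H_\ell = R$ in steps of index $2$. Let $G$ have vertices $(gH_j,j)$ for $g \in \Gamma$ and $0 \le j \le \ell$, and for every $g \in \Gamma$ the edges
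\begin{align*}
(gQ,0) &\sim (gsQ,0) && \text{for } sQ \in S,\\
(gH_j,j) &\sim (gH_{j+1},j+1) && \text{for } 0 \le j < \ell,\\
(gR,\ell) &\sim (gtR,\ell).
\end{align*}
\end{construction}

Summing two geometric series shows that the number of vertices of $G$ is
\begin{equation} \label{eq:size}
n \le 2[\Gamma:Q] + 2[\Gamma:R] + (\ell+1)[\Gamma:U].
\end{equation}

\begin{theorem} \label{thm:coset}
In Construction~\ref{con:coset}, suppose that $4(\ell+1)\abs{\Gamma}^3 \le (16/9)^\ell$, and that every nontrivial irreducible constituent of the permutation representation $\CC^{\Gamma/\Pi}$ has dimension at least $m$. Then $G$ is connected, has maximum degree $5$, and has second eigenvalue multiplicity at least $m$.
\end{theorem}

\begin{proof}
Since $Q$ is normal in $\Pi$, level $0$ consists of one copy of $\Cay(\Pi/Q,S)$ for each left coset of $\Pi$. These are the cores. Since $tRt = R$ and $t \notin R$, level $\ell$ carries a perfect matching. A vertex on level $j$ has two neighbors on an adjacent level $i$ if $H_i$ is smaller than $H_j$, and one otherwise. So the vertices on level $0$ have degree $5$, and all others have degree at most $3$.

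Assign $(gH_j,j)$ to the \emph{block} $g\Pi$. Each block is connected and contains one core, and only the matching edges leave a block. The blocks $g\Pi$ and $gt\Pi$ are joined for every $g$, so $G$ is connected because $\Pi$ and $t$ generate $\Gamma$. By left multiplication, $\Gamma$ acts on $G$, transitively on each level and on the blocks.

The cores are $4$-regular, so $\lambda_1 \ge 4$. Hence at a vertex outside level $0$, the Perron vector $\phi$ is at most $3/4$ times its largest value at a neighbor. Scale it to have maximum $1$. Then $\phi = 1$ on level $0$, and by induction on $j$ we have $\phi \le (3/4)^j$ on all levels from $j$ onward. Let $f$ be $\phi$ on one block, $-\phi$ on another, and $0$ elsewhere. Then $f \perp \phi$ and $\norm{f}^2 \ge 2$. As in Lemma~\ref{lem:gap}, only the matching contributes to \eqref{eq:energy}, so $\cE(f) \le 2\abs{\Gamma}(9/16)^\ell$. Thus $\kappa \le \abs{\Gamma}(9/16)^\ell$.

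We have $n \le (\ell+1)\abs{\Gamma}$, and the cores have size $r \le \abs{\Gamma}$. So $4nr\kappa \le 1$ and $\lambda_2 \ge 4 - \kappa > 3$, and Lemma~\ref{lem:separate} applies. Summing over each core defines a $\Gamma$-equivariant linear map from the complex $\lambda_2$-eigenspace to $\CC^{\Gamma/\Pi}$. By the lemma, its image contains a nonconstant function. The image therefore has a nontrivial irreducible constituent, and so has dimension at least $m$.
\end{proof}

We need the following facts about the large Ree groups. For (a), see Malle \cite{Mal91} or \cite[Section 4.9]{Wil09}. For (b), see \cite{CIK71} for the decomposition of parabolic permutation characters and \cite[Section 13.9]{Car85} for the degrees. We write $\Sz(q)$ for the simple Suzuki group of order $q^2(q^2+1)(q-1)$.

\begin{theorem}[Large Ree groups] \label{thm:ree}
Let $q \ge 8$ be an odd power of $2$. The group $\Gamma = \Ree(q)$ has order $q^{12}(q-1)(q^3+1)(q^4-1)(q^6+1) < q^{26}$, and the following hold.
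\begin{enumerate}
\item[(a)] A Sylow $2$-subgroup $U$ of $\Gamma$ lies in two maximal subgroups
\[
\Pi = Q \rtimes \GL(2,q) \qquad \text{and} \qquad \Pi' = R \rtimes (\Sz(q) \times \FF_q^\times),
\]
where $\abs{Q} = q^{11}$ and $\abs{R} = q^{10}$.
\item[(b)] The representation $\CC^{\Gamma/\Pi}$, of dimension $(q^2+1)(q^3+1)(q^6+1)$, is the sum of the trivial representation and four irreducible representations. With $\sigma = \sqrt{2q}$, their dimensions are
\begin{gather*}
q^5(q^2-q+1)(q^4-q^2+1), \qquad \tfrac12 q^2(q^2+1)^2(q^4-q^2+1),\\
\tfrac14 q^2(q+1)^2(q^2-q+1)(q \mp \sigma + 1)^2(q^2 \pm \sigma q + q \pm \sigma + 1).
\end{gather*}
In particular, each is at least $(\frac14 - o(1))q^{10}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Take $\Gamma,\Pi,U,Q,R$ from Theorem~\ref{thm:ree}, with $q$ large. Since $Q$ and $R$ are normal $2$-subgroups of $\Pi$ and $\Pi'$, they lie in the common Sylow subgroup $U$.

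The subgroup $\Sz(q)$ of $\Pi'$ is not contained in $\Pi$. Otherwise, being simple, it would meet $Q$ trivially and embed in $\GL(2,q)$, whose order is not divisible by $q^2$. A simple group of even order is generated by its involutions, so some involution $t \in \Sz(q)$ lies outside $\Pi$. It normalizes $R$, and together with the maximal subgroup $\Pi$ it generates $\Gamma$.

For a generator $a$ of $\FF_q^\times$, let $S \subset \Pi/Q \cong \GL(2,q)$ consist of
\[
\begin{pmatrix} a & 0 \\ 0 & 1 \end{pmatrix}, \quad
\begin{pmatrix} a^{-1} & 0 \\ 0 & 1 \end{pmatrix}, \quad
\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \quad
\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\]
This set is symmetric because $q$ is even. The group it generates contains all upper and lower unitriangular matrices, as well as matrices of every nonzero determinant, so it is $\GL(2,q)$.

Take $\ell = q$. Both conditions on $\ell$ hold for large $q$, since $\abs{\Gamma} < q^{26}$. By \eqref{eq:size}, the graph $G$ has
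\[
n \le 2q^{15} + 2q^{16} + (q+1)q^{14} = (2+o(1))q^{16}
\]
vertices. By Theorems~\ref{thm:coset} and~\ref{thm:ree}(b), it is connected, has maximum degree $5$, and has second eigenvalue multiplicity at least $(\frac14 - o(1))q^{10}$. Since $\frac14 \cdot 2^{-5/8} > \frac17$, this exceeds $n^{5/8}/7$ for large $q$.
\end{proof}

\end{document}
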